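\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\mathbb{L}_p}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\title[The nonlocal-to-local transition for the fractional $p$-Laplacian]{Differentiability and its failure in the nonlocal-to-local transition for the fractional $p$-Laplacian}
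\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dependence on $s$ of the solution of
\[
(-\Delta_p)^s u_s=f\quad\text{in }\Omega,\qquad u_s=0\quad\text{in }\R^N\setminus\Omega .
\]
Here $1<p<\infty$, and $\Omega$ is a bounded open set on which Hardy's inequality holds, for instance a Lipschitz domain or, if $p>N$, any bounded open set. For every $f\in L^{p'}(\Omega)$ we determine, in $W^{1,p}_0(\Omega)$, the first correction to the local solution as $s\to1^-$. If $p\le2$, then $s\mapsto u_s$ is differentiable at $s=1$. If $p>2$, the correction has order $(1-s)^{1/(p-1)}$, and it is nonzero whenever a nontrivial local solution has a flat piece. On Lipschitz domains the solution map is differentiable at every $s<1$, so this failure belongs to the transition itself. We also obtain the optimal rate of uniform convergence, differentiability at $s=1$ of the torsion function of a smooth domain for all $p$, and a comparison of fractional and local variational eigenvalues which is uniform in the index.
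\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $1<p<\infty$, let $\Omega\subset\R^N$ be open and bounded, and let $f\in L^{p'}(\Omega)$. For $s\in(0,1)$ we consider
\[
(D_s)\qquad\qquad (-\Delta_p)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\]
together with the local problem
\[
(D_1)\qquad\qquad -\Delta_pu=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
Writing $A(\xi)=|\xi|^{p-2}\xi$ for scalars and vectors, we have $\Delta_pu=\operatorname{div}A(\nabla u)$ and
\[
(-\Delta_p)^su(x)=\frac{2p(1-s)}{K}\,\mathrm{p.v.}\!\int_{\R^N}\frac{A(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad K=\int_{\Sph}|\theta_1|^p\,d\sigma(\theta).
\]
For $s\in(0,1]$, let $X_s$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\R^N)$, so that $X_1=W^{1,p}_0(\Omega)$. We denote by $u_s\in X_s$ the unique weak solution of $(D_s)$. Our aim is to describe $u_s-u_1$ to first order.

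In the linear case $p=2$, with $\Omega$ of class $C^2$ and $f$ H\"older continuous, Jarohs, Salda\~na and Weth proved that $s\mapsto u_s\in L^\infty(\Omega)$ is of class $C^1$, first on $(0,1)$ in \cite{JSW20} and then up to $s=1$ in \cite{JSW23}. They characterized the derivative through the logarithmic Laplacian, using estimates for Green and Poisson kernels. Still for $p=2$, Bungert and del Teso \cite{BdT} obtained the rate $\sqrt{1-s}$ in $W^{s,2}$ on Lipschitz domains, and Kubin, Pagliari and Tribuzio \cite{KPT} found the second term in the expansion of the Gagliardo energy. Rates for eigenvalues and for the fractional $p$-Laplacian are proposed as further problems in \cite{BdT}.

For $p\ne2$, the convergence of solutions and of variational eigenvalues is known. It goes back to the formula of Bourgain, Brezis and Mironescu \cite{BBM01}, see \cite{BPS,FS,Fo}. The limit $s\to1$ for the fractional logarithmic $p$-Laplacian is studied in \cite{Log}. We are not aware of a rate for $u_s-u_1$, or of a result on the differentiability of $s\mapsto u_s$, when $p\neq 2$. There are no representation formulas in this case, and the linearization of $\Delta_p$ is singular or degenerate on the critical set of $u_1$, about which very little is known.

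To state the results, put $\delta(x)=\dist(x,\R^N\setminus\Omega)$. Our basic assumption on $\Omega$ is Hardy's inequality
\begin{equation}\label{H}\tag{H}
\|\phi/\delta\|_p\le \fh\,\|\nabla\phi\|_p\qquad\text{for all }\phi\in C_c^\infty(\Omega),
\end{equation}
with some constant $\fh$. By \cite{An,Le}, \eqref{H} follows from the capacity density condition
\begin{equation}\label{CD}\tag{C}
\operatorname{cap}_p\big(\overline{B_r(x)}\setminus\Omega,\,B_{2r}(x)\big)\ge c_0\,r^{N-p}\qquad\text{for all }x\notin\Omega,\ r>0,
\end{equation}
with some $c_0>0$. Condition \eqref{CD} holds for Lipschitz domains, for simply connected planar domains, and for \emph{every} bounded open set if $p>N$.

Let $\nu=\sigma/K$, $D_ru(x,\theta)=(u(x+r\theta)-u(x))/r$ for $r>0$, and $D_0u(x,\theta)=\theta\cdot\nabla u(x)$. We set
\[
E_r(u,\phi)=\int_{\Sph}\int_{\R^N}A(D_ru)\,D_r\phi\,dx\,d\nu\qquad\text{for } r\ge0 .
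\]
Then $E_0(u,\phi)=\int A(\nabla u)\cdot\nabla\phi\,dx$, and the weak form of $(-\Delta_p)^s$ is
\begin{equation}\label{form}
\cE_s(u,\phi)=\int_0^\infty E_r(u,\phi)\,d\mu_s(r),\qquad d\mu_s=\eps\,r^{\eps-1}dr,\qquad \eps=p(1-s).
\end{equation}
For $\alpha\in(0,1)$, let $\cB^\alpha=B^{1+\alpha}_{p,\infty}(\R^N)$, with the norm
\[
\|u\|_{\cB^\alpha}=\|u\|_{W^{1,p}(\R^N)}+\sup_{h\ne0}|h|^{-\alpha}\|\nabla u(\cdot+h)-\nabla u\|_p .
\]

\begin{defi}
For $u\in\cB^\alpha$ we define $\bL u\in W^{-1,p'}(\R^N)$ by
\[
\langle\bL u,\phi\rangle=p\int_0^\infty\big(1_{\{r<1\}}E_0(u,\phi)-E_r(u,\phi)\big)\,\frac{dr}{r}.
\]
\end{defi}

Lemma \ref{lem:flux} below shows that $\bL u$ is well defined and equals $\partial_s(-\Delta_p)^su$ at $s=1$. We also need the quadratic form of the linearized $p$-Laplacian. Let
\[
q(\xi,\eta)=DA(\xi)\eta\cdot\eta=|\xi|^{p-2}|\eta|^2+(p-2)|\xi|^{p-4}(\xi\cdot\eta)^2\qquad\text{for }\xi\ne0 .
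\]
We put $q(0,0)=0$. For $\eta\ne0$ we let $q(0,\eta)$ be $+\infty$, $|\eta|^2$ or $0$ according as $p<2$, $p=2$ or $p>2$. The main result is the following.

\begin{thm}\label{thm:main}
Assume \eqref{H} and let $f\in L^{p'}(\Omega)$. There are $s_*<1$ and $\alpha>0$ such that $u_s\in W^{1,p}_0(\Omega)\cap\cB^\alpha$ for $s\in[s_*,1]$, and the following holds as $s\to1^-$.
\begin{enumerate}
\item[(i)] If $p\le2$, then
\[
u_s=u_1-(1-s)\,v_1+o(1-s)\qquad\text{in }W^{1,p}_0(\Omega),
\]
where $v_1$ is the unique minimizer in $W^{1,p}_0(\Omega)$ of
\begin{equation}\label{lin}
v\mapsto\frac12\int_\Omega q(\nabla u_1,\nabla v)\,dx+\langle\bL u_1,v\rangle .
\end{equation}
\item[(ii)] If $p>2$, then
\[
u_s=u_1+(1-s)^{\frac1{p-1}}\,z+o\big((1-s)^{\frac1{p-1}}\big)\qquad\text{in }W^{1,p}_0(\Omega),
\]
where $z$ is the unique minimizer of $v\mapsto\frac1p\|\nabla v\|_p^p-\langle\bL u_1,v\rangle$ among all $v\in W^{1,p}_0(\Omega)$ with $\nabla v=0$ a.e.\ on $\{\nabla u_1\ne0\}$. If $u_1\not\equiv0$ is constant on some ball in $\Omega$, then $z\not\equiv0$.
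\end{enumerate}
\end{thm}

\begin{cor}\label{cor:iff}
Assume \eqref{H}. The map $s\mapsto u_s\in W^{1,p}_0(\Omega)$ is differentiable at $s=1$ for all $f\in L^\infty(\Omega)$ if and only if $p\le2$. For $p>2$, differentiability can fail even in the sense of distributions.
\end{cor}

\begin{remark}
(i) Formally, $v_1=\partial_su_s|_{s=1}$ solves
\[
-\operatorname{div}\big(DA(\nabla u_1)\nabla v_1\big)=-\bL u_1\quad\text{in }\Omega,\qquad v_1=0\quad\text{on }\partial\Omega .
\]
For $p<2$, the functional \eqref{lin} also imposes $\nabla v_1=0$ a.e.\ on $\{\nabla u_1=0\}$. Thus flat pieces of $u_1$ stay flat to first order if $p<2$, whereas for $p>2$ they produce the leading correction.

(ii) For $p=2$ we have $(-\Delta_2)^s=a_s(-\Delta)^s$, where $a_s$ is smooth and $a_1=1$. Hence $\mathbb L_2=-\Delta(L_\Delta+a_1')$ with the logarithmic Laplacian $L_\Delta$, and we recover the equation found in \cite{JSW23}. For vanishing exterior data, Theorem \ref{thm:main} improves the rate $\sqrt{1-s}$ of \cite{BdT} to $1-s$, in a stronger norm.

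(iii) If $p\le N$, some assumption on $\Omega$ is necessary. A ball $B$ contains a compact set $E$ of Hausdorff dimension $N-p$ and positive $p$-capacity, see \cite[Chapter 5]{AH}. This set is removable for $W^{s,p}$ for all $s<1$, but not for $W^{1,p}$. For $\Omega=B\setminus E$ and $f\equiv1$, the solution map is therefore discontinuous at $s=1$.
\end{remark}

The same rates hold in the supremum norm.

\begin{thm}\label{thm:unif}
Assume \eqref{CD} and let $f\in L^\infty(\Omega)$. There is $C>0$ such that, for $s$ close to $1$,
\[
\|u_s-u_1\|_{L^\infty(\Omega)}\le C(1-s)^{\gamma},\qquad \gamma=\min\Big\{1,\frac1{p-1}\Big\}.
\]
For every such $\Omega$ and every $p$, the exponent $\gamma$ is optimal.
\end{thm}

Under these assumptions, the expansions of Theorem \ref{thm:main} hold in every $L^t(\Omega)$, $t<\infty$, by interpolation. For $p>N$ they hold uniformly, by Morrey's embedding. We do not claim uniform convergence of the rescaled remainders for $p\le N$.

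For $p>2$, differentiability is restored if the gradient of $u_1$ does not degenerate too fast.

\begin{thm}\label{thm:torsion}
Let $p>2$, assume \eqref{H}, and suppose that $\nabla u_1\in L^\infty(\Omega)$ and $|\nabla u_1|^{2-p}\in L^t(\Omega)$ for some $t>1$. Then $s\mapsto u_s\in W^{1,1}_0(\Omega)$ is differentiable at $s=1$. The derivative minimizes \eqref{lin} in the completion of $W^{1,p}_0(\Omega)$ with respect to $(\int q(\nabla u_1,\nabla v)\,dx)^{1/2}$. The assumptions hold if $\Omega$ is a smooth domain and $f\equiv1$.
\end{thm}

The next theorem shows that the obstruction in Theorem \ref{thm:main}(ii) occurs only at the transition. It is a nonlinear counterpart of the differentiability result in \cite{JSW20}. We write $Du(r,x,\theta)=D_ru(x,\theta)$ and $\fm_s=\mu_s\otimes dx\otimes\nu$.

\begin{thm}\label{thm:interior}
Let $\Omega$ be a Lipschitz domain, $1<p<\infty$, and $f\in L^{p'}(\Omega)\setminus\{0\}$. Then $s\mapsto u_s\in L^{\min\{p,2\}}(\Omega)$ is differentiable at every $s\in(0,1)$. The derivative is the unique minimizer of
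\[
v\mapsto\frac12\int q(Du_s,Dv)\,d\fm_s-\int\Big(\frac1{1-s}+p\ln r\Big)A(Du_s)\,Dv\,d\fm_s
\]
in $X_s$ if $p\le2$, and in the completion of $X_s$ with respect to the quadratic term if $p>2$.
\end{thm}

Our method also applies to the variational eigenvalues $\lambda_k(s)$ of $(-\Delta_p)^s$. In Theorem \ref{thm:eig} we compute the derivative of $\lambda_1$ at $s=1$, and we show that $\lambda_k(s)=\lambda_k(1)^s(1+O(1-s))$, with a constant that is independent of $k$ and depends on $\Omega$ only through $\fh$.

The proofs exploit the fact that $\mu_s|_{(0,1)}$ is a probability measure concentrated at exponentially small scales. At these scales, any power of extra differentiability makes $E_r$ almost equal to $E_0$. If $u_s$ has such extra differentiability up to the boundary, then $(D_s)$ becomes a \emph{local} $p$-Laplace equation with a divergence term of size $1-s$, which can be analyzed by convexity alone. The required estimate is the following.

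\begin{prop}\label{prop:reg}
Assume \eqref{H}. There are $s_*,\alpha\in(0,1)$ and $C>0$, depending only on $N$, $p$ and $\fh$, such that for $s\in[s_*,1)$ and $f\in L^{p'}(\Omega)$ we have $u_s\in W^{1,p}_0(\Omega)$ and
\[
\|u_s\|_{\cB^\alpha}\le C\Big(\|u_s\|_p+\|f\|_{p'}^{\frac1{p-1}}\Big).
\]
\end{prop}

On Lipschitz domains, Besov estimates were obtained by Savar\'e \cite{Sa} for $s=1$ and by Borthagaray, Li and Nochetto \cite{BLN} for $s<1$. Interior estimates which are stable as $s\to1$ can be found in \cite{BDL}. We use Savar\'e's idea of comparing a minimizer with its translates. Since our sets have no admissible directions of translation, we first remove a boundary layer, whose energy is controlled by a fractional Hardy inequality with a constant independent of $s$.

Section \ref{sec:local} contains the local form of $(D_s)$ and a perturbation lemma. Theorems \ref{thm:main}, \ref{thm:torsion} and \ref{thm:interior} are proved in Section \ref{sec:char}, and Theorem \ref{thm:unif} in Section \ref{sec:unif}. Section \ref{sec:eig} deals with eigenvalues. The Hardy inequality and Proposition \ref{prop:reg} are proved in the appendices.

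\section{The fractional problem as a perturbed local problem}\label{sec:local}

We keep the notation $\eps=p(1-s)$, and we put $[u]_s=\cE_s(u,u)^{1/p}$, $[u]_1=\|\nabla u\|_p$, and
\[
m=\max\{p,2\},\qquad\gamma=\frac1{m-1},\qquad\vartheta=\min\{1,p-1\}.
\]
Let $B(\xi,\eta)=\frac1p|\xi+\eta|^p-\frac1p|\xi|^p-A(\xi)\cdot\eta$. We use the standard inequalities
\begin{gather}
B(\xi,\eta)\asymp\big(A(\xi+\eta)-A(\xi)\big)\cdot\eta\asymp(|\xi|+|\eta|)^{p-2}|\eta|^2,\label{el1}\\
|A(\xi)-A(\eta)|\le C(|\xi|+|\eta|)^{p-1-\vartheta}|\xi-\eta|^\vartheta,\label{el2}
\end{gather}
with constants depending only on $p$. On any measure space,
\begin{equation}\label{el3}
\int(|a|+|b|)^{p-2}|b|^2\ge(\|a\|_p+\|b\|_p)^{p-m}\|b\|_p^m .
\end{equation}
This is trivial for $p\ge2$ and follows from H\"older's inequality for $p<2$.

The norm of $D_ru$ is taken in $L^p(dx\otimes\nu)$. By the choice of $K$ we have $\|D_0u\|_p=\|\nabla u\|_p$. Since
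\begin{equation}\label{avg}
D_ru(x,\theta)=\int_0^1\theta\cdot\nabla u(x+tr\theta)\,dt,
\end{equation}
we have $\|D_ru\|_p\le\min\{\|\nabla u\|_p,\,C\|u\|_p/r\}$. Hence
\begin{equation}\label{upper}
[u]_s^p\le\|\nabla u\|_p^p+C\eps\|u\|_p^p\qquad\text{for }s\ge\tfrac12 .
\end{equation}
For $r\ge0$ and $0\le\eps\le\frac{p-1}2$, we define the vector fields
\begin{align*}
\Phi_r[u](x)&=\int_{\Sph}\int_0^1A\big(D_ru(x-tr\theta,\theta)\big)\,\theta\,dt\,d\nu,\\
F_\eps[u]&=\int_0^\infty\big(\Phi_r[u]-1_{\{r<1\}}\Phi_0[u]\big)\,r^{\eps-1}\,dr .
\end{align*}
Then $\Phi_0[u]=A(\nabla u)$, and $E_r(u,\phi)=\int\Phi_r[u]\cdot\nabla\phi\,dx$ by \eqref{avg}.

\begin{lemma}\label{lem:flux}
Let $u\in\cB^\alpha$ with $\|u\|_{\cB^\alpha}\le M$, and let $\beta=\alpha\vartheta$. There is $C=C(N,p,\alpha,M)$ such that
\begin{equation}\label{fluxbounds}
\|\Phi_r[u]-\Phi_0[u]\|_{p'}\le Cr^\beta,\qquad\|F_\eps[u]\|_{p'}\le C,\qquad\|F_\eps[u]-F_0[u]\|_{p'}\le C\eps .
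\end{equation}
For $\phi\in W^{1,p}(\R^N)$,
\begin{equation}\label{identity}
\cE_s(u,\phi)=\int\big(A(\nabla u)+\eps F_\eps[u]\big)\cdot\nabla\phi\,dx,\qquad\langle\bL u,\phi\rangle=-p\int F_0[u]\cdot\nabla\phi\,dx .
\end{equation}
Moreover, if $(u_n)$ is bounded in $\cB^\alpha$ and $u_n\to u$ in $W^{1,p}(\R^N)$, then $F_0[u_n]\to F_0[u]$ in $L^{p'}$.
\end{lemma}

\begin{proof}
By \eqref{avg}, $\|D_ru(\cdot-tr\theta,\theta)-\theta\cdot\nabla u\|_{L^p(\R^N)}\le Mr^\alpha$ for all $\theta$ and all $t\in[0,1]$. The first bound in \eqref{fluxbounds} now follows from \eqref{el2} and H\"older's inequality. We also have $\|\Phi_r[u]\|_{p'}\le Cr^{1-p}$. Thus
\[
\|\Phi_r[u]-1_{\{r<1\}}\Phi_0[u]\|_{p'}\le C\min\{r^\beta,r^{1-p}\}.
\]
Since $|r^\eps-1|\le\eps|\ln r|\max\{1,r^{(p-1)/2}\}$, this gives the other two bounds. It also gives the last assertion, by dominated convergence in $r$. Finally, \eqref{identity} follows from \eqref{form} and $\mu_s((0,1))=1$.
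\end{proof}

The next lemma will be applied to gradients when $s=1$, and to difference quotients when $s<1$.

\begin{lemma}\label{lem:pert}
Let $\fm$ be a $\sigma$-finite measure, let $V$ be a closed subspace of $L^p(\fm;\R^n)$, let $a\in L^p(\fm;\R^n)$, and put $Q(\phi)=\int q(a,\phi)\,d\fm$. For a family of parameters $0\ne\tau\to0$, let $G_\tau$ be bounded in $L^{p'}(\fm;\R^n)$, and let $b_\tau\in V$ satisfy
\begin{equation}\label{abs}
\int\big(A(a+b_\tau)-A(a)+\tau G_\tau\big)\cdot\phi\,d\fm=0\qquad\text{for all }\phi\in V .
\end{equation}
Then $\|b_\tau\|_p\le C|\tau|^\gamma$. If, in addition, $G_\tau\to G$ in $L^{p'}$, then the following holds with $\ell(\phi)=\int G\cdot\phi\,d\fm$.
\begin{enumerate}
\item[(a)] If $p\le2$, then $b_\tau/\tau$ converges in $L^p$ to the unique minimizer of $\frac12Q+\ell$ in $V$.
\item[(b)] If $p>2$ and $\tau>0$, then $b_\tau/\tau^\gamma$ converges in $L^p$ to the unique minimizer of $\frac1p\|\cdot\|_p^p+\ell$ in
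$Y=\{\phi\in V:\phi=0\text{ a.e.\ on }\{a\ne0\}\}$.
\item[(c)] Let $p>2$. Suppose that $Q$ is positive definite on $V$, that $\ell^2\le CQ$ on $V$, and that
\begin{equation}\label{energy}
(1+o(1))\int\big(A(a+b_\tau)-A(a)\big)\cdot b_\tau\,d\fm\le-\tau\,\ell(b_\tau)+o(\tau^2).
\end{equation}
Let $\mathcal H$ be the completion of $(V,Q^{1/2})$. Then $b_\tau/\tau$ converges in $\mathcal H$ to the minimizer of $\frac12Q+\ell$ in $\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\phi=b_\tau$ and using \eqref{el1} and \eqref{el3}, we get
\[
(\|a\|_p+\|b_\tau\|_p)^{p-m}\|b_\tau\|_p^{m-1}\le C|\tau|.
\]
Hence $b_\tau$ is bounded, and then $\|b_\tau\|_p\le C|\tau|^\gamma$. Let $I_\tau(\phi)=\int(B(a,\phi)+\tau G_\tau\cdot\phi)\,d\fm$. By \eqref{abs}, \eqref{el1} and \eqref{el3}, for $\phi$ in a bounded subset of $V$,
\begin{equation}\label{gap}
I_\tau(\phi)-I_\tau(b_\tau)=\int B(a+b_\tau,\phi-b_\tau)\,d\fm\ge c\,\|\phi-b_\tau\|_p^m .
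\end{equation}
In particular, $\phi=0$ gives $\int B(a,b_\tau)\,d\fm\le C|\tau|^{1+\gamma}$.

(a) For $p=2$, the function $-b_\tau/\tau$ is the orthogonal projection of $G_\tau$ onto $V$, and the claim is clear. Let $p<2$ and $I=\frac12Q+\ell$. Consider a sequence along which $w_\tau=b_\tau/\tau$ converges weakly to some $w\in V$. If $Q(\phi)<\infty$, then $\tau^{-2}B(a,\tau\phi)$ tends a.e.\ to $\frac12q(a,\phi)$, and it is bounded by $Cq(a,\phi)$ because of \eqref{el1}. Therefore
\begin{equation}\label{limsup}
\tau^{-2}I_\tau(\tau\phi)\to I(\phi).
\end{equation}
Next, $|\tau|^{p-2}\int_{\{a=0\}}|w_\tau|^p\,d\fm\le C$, so $w=0$ a.e.\ on $\{a=0\}$. The set $S_k=\{|a|\ge1/k,\ |w|\le k\}$ has finite measure, and by convexity
\[
\tau^{-2}B(a,\tau w_\tau)\ge\tau^{-2}B(a,\tau w)+\tau^{-1}\big(A(a+\tau w)-A(a)\big)\cdot(w_\tau-w).
\]
For small $\tau$, the factor in front of $w_\tau-w$ is uniformly bounded on $S_k$ and converges pointwise. It thus converges in $L^{p'}(S_k)$. We integrate over $S_k$, let $\tau\to0$ and then $k\to\infty$, and obtain
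\[
\liminf\tau^{-2}I_\tau(b_\tau)\ge I(w).
\]
With \eqref{gap} and \eqref{limsup}, this shows that $w$ minimizes $I$. The minimizer is unique by strict convexity. Moreover $\tau^{-2}(I_\tau(\tau w)-I_\tau(b_\tau))\to0$, so $w_\tau\to w$ in $L^p$ by \eqref{gap}.

(b) Note that $1+\gamma=\gamma p$. Let $I=\frac1p\|\cdot\|_p^p+\ell$, and let $z$ be a weak limit of $z_\tau=b_\tau/\tau^\gamma$. By \eqref{el1}, $\int|a|^{p-2}|z_\tau|^2\,d\fm\le C\tau^{\gamma(p-2)}$, so $z\in Y$. For $\phi\in Y$ we have $B(a,\tau^\gamma\phi)=\frac1p\tau^{\gamma p}|\phi|^p$, and hence $\tau^{-\gamma p}I_\tau(\tau^\gamma\phi)\to I(\phi)$. On the other hand,
\[
\liminf\tau^{-\gamma p}I_\tau(b_\tau)\ge\liminf\frac1p\int_{\{a=0\}}|z_\tau|^p\,d\fm+\ell(z)\ge I(z).
\]
We conclude from \eqref{gap} as in (a).

(c) We use the same letter for a quadratic form and its bilinear form. Let $w\in\mathcal H$ be the minimizer, so that $Q(w,\cdot)=-\ell$. Put $w_\tau=b_\tau/\tau$ and
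\[
M_\tau=\int_0^1DA(a+tb_\tau)\,dt,\qquad Q_\tau(\phi)=\int M_\tau\phi\cdot\phi\,d\fm .
\]
The eigenvalues of $M_\tau$ are comparable to $(|a|+|b_\tau|)^{p-2}$, so $Q\le CQ_\tau$. Also $M_\tau\to DA(a)$ in $L^{p/(p-2)}$. Assumption \eqref{energy} reads $(1+o(1))Q_\tau(w_\tau)\le Q(w,w_\tau)+o(1)$. Hence $Q_\tau(w_\tau)$ is bounded, and
\begin{equation}\label{c1}
Q_\tau(w_\tau)\le Q(w,w_\tau)+o(1).
\end{equation}
Let $\phi\in V$. By \eqref{abs}, $Q_\tau(w_\tau,\phi)\to Q(w,\phi)$. Since $|M_\tau-DA(a)|\le C(|a|+|b_\tau|)^{p-2}$, the Cauchy--Schwarz inequality gives
\[
|Q_\tau(w_\tau,\phi)-Q(w_\tau,\phi)|^2\le C\,Q_\tau(w_\tau)\int|M_\tau-DA(a)|\,|\phi|^2\,d\fm\to0 .
\]
Thus $w_\tau\to w$ weakly in $\mathcal H$. Expanding the square and using \eqref{c1}, we find $\limsup Q_\tau(w_\tau-\phi)\le Q(w-\phi)$. As $Q\le CQ_\tau$ and $V$ is dense in $\mathcal H$, the convergence is strong.
\end{proof}

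\section{Characterization of the first order term}\label{sec:char}

\subsection{At the transition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s$ be close to $1$. By Lemma \ref{lem:hardy}, $\|u_s\|_p^p\le C[u_s]_s^p\le C\|f\|_{p'}\|u_s\|_p$. So Proposition \ref{prop:reg} shows that $u_s\in X_1$ and that $u_s$ is bounded in $\cB^\alpha$. Since $X_1\subset X_s$, identity \eqref{identity} yields
\begin{equation}\label{localeq}
\int_\Omega\big(A(\nabla u_s)-A(\nabla u_1)+\eps F_\eps[u_s]\big)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in X_1 .
\end{equation}
This is \eqref{abs} with $V=\{\nabla\phi:\phi\in X_1\}$, $a=\nabla u_1$, $b_\tau=\nabla(u_s-u_1)$, and
\[
\tau=\pm(1-s),\qquad G_\tau=\pm pF_\eps[u_s].
\]
By \eqref{fluxbounds} and the first part of Lemma \ref{lem:pert},
\begin{equation}\label{rate}
\|\nabla(u_s-u_1)\|_p\le C\eps^\gamma .
\end{equation}
In particular, the estimate of Proposition \ref{prop:reg} passes to the limit and holds for $s=1$. By Lemma \ref{lem:flux}, $F_\eps[u_s]\to F_0[u_1]$ in $L^{p'}$. Now (i) follows from Lemma \ref{lem:pert}(a) with the lower sign, and the expansion in (ii) follows from Lemma \ref{lem:pert}(b) with the upper sign.

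Finally, let $p>2$, let $u_1\equiv c$ on a ball $U\subset\Omega$, and suppose that $z=0$. We show that $u_1\equiv0$ by an antilocality argument in the spirit of M.~Riesz \cite{Ri}. The function $g=A(c-u_1)\in L^{p'}+L^\infty$ vanishes on $U$. Every $\phi\in C_c^\infty(U)$ is admissible in the problem for $z$, and $E_0(u_1,\phi)=0$. Hence
\[
0=\langle\bL u_1,\phi\rangle=-\frac{2p}K\int_U\phi(x)\int_{\R^N}\frac{g(y)}{|x-y|^{N+p}}\,dy\,dx ,
\]
and the inner integral vanishes on $U$. We apply $\Delta_x$ repeatedly, using $\Delta|x|^{-t}=t(t+2-N)|x|^{-t-2}$. This gives
\[
\int_{\R^N}\frac{g(y)}{|x-y|^{N+p}}\,\chi(|x-y|^{-2})\,dy=0\qquad\text{for }x\in U
\]
and every polynomial $\chi$. For fixed $x\in U$, the argument of $\chi$ is bounded on the support of $g$. By the Weierstrass theorem, the identity holds for all continuous $\chi$ on $[0,\infty)$. The choice $\chi(t)=t^{-(N+p)/2}e^{-1/t}$ shows that the real analytic function $g*e^{-|\cdot|^2}$ vanishes on $U$, hence on $\R^N$. Taking Fourier transforms, we get $g=0$. Thus $u_1\equiv c$ on $\R^N$, and $c=0$.
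\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
For $p\le2$ we use Theorem \ref{thm:main}(i). For $p>2$ we take any nonzero $u_1\in C_c^\infty(\Omega)$ and $f=-\Delta_pu_1\in L^\infty(\Omega)$. Then $u_1$ vanishes on a ball in $\Omega$, so $z\not\equiv0$, while $\frac1{p-1}<1$.
\end{proof}

If we apply \eqref{identity} to $u_1$ instead of $u_s$, we obtain a second equation for the difference:
\begin{equation}\label{nonlocaleq}
\cE_s(u_s,\phi)-\cE_s(u_1,\phi)=-\eps\int_\Omega F_\eps[u_1]\cdot\nabla\phi\,dx\qquad\text{for all }\phi\in X_1 .
\end{equation}
Its advantage is that the right-hand side involves only the local solution.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We apply Lemma \ref{lem:pert}(c) to \eqref{localeq} with $\tau=s-1$. Since $u_1$ is bounded and Lipschitz, $\|\Phi_r[u_1]\|_\infty\le C\min\{1,r^{1-p}\}$. Interpolating with the $L^{p'}$-bounds in the proof of Lemma \ref{lem:flux}, we see that $F_0[u_1]\in L^k$ for all $k\in[p',\infty)$. Hence $\int_\Omega|F_0[u_1]|^2|\nabla u_1|^{2-p}\,dx<\infty$. By the Cauchy--Schwarz inequality,
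\[
|\langle\bL u_1,\phi\rangle|^2+\|\nabla\phi\|_1^2\le C\int_\Omega q(\nabla u_1,\nabla\phi)\,dx\qquad\text{for }\phi\in X_1 .
\]
In particular, the completion embeds into $W^{1,1}_0(\Omega)$.

It remains to check \eqref{energy}. Let $e=u_s-u_1$ and $T(r)=E_r(u_s,e)-E_r(u_1,e)$. Then $T(r)\ge0$ by monotonicity, and $|T(r)-T(0)|\le Cr^\beta\|\nabla e\|_p$ by \eqref{fluxbounds}. We take $\phi=e$ in \eqref{nonlocaleq} and discard all scales $r>\rho:=\eps^{2/\beta}$. Since $\mu_s((0,\rho))=\rho^\eps$, we get from \eqref{fluxbounds} that
\[
\rho^\eps\,T(0)\le-\eps\int_\Omega F_0[u_1]\cdot\nabla e\,dx+C\eps^2\|\nabla e\|_p .
\]
As $\rho^\eps\to1$ and $\|\nabla e\|_p\to0$, this is \eqref{energy}.

If $\Omega$ is smooth and $f\equiv1$, then $u_1\in C^1(\overline\Omega)$ by \cite{Li}. Moreover, $|\nabla u_1|^{-(p-1)k}\in L^1(\Omega)$ for every $k<1$ by \cite[Theorem 1.1]{DS}. So the assumptions hold for $1<t<\frac{p-1}{p-2}$.
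\end{proof}

\subsection{Below the transition}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Fix $s\in(0,1)$, and let $t=s+\tau$ with $|\tau|$ small. Since $\Omega$ is Lipschitz, $\int_{\R^N\setminus\Omega}|x-y|^{-N-tp}\,dy\ge c\,\delta(x)^{-tp}$ in $\Omega$. Hence \eqref{Hs} holds at order $t$ with a uniform constant. By Proposition \ref{prop:besov} and the compactness of Besov embeddings, there is $\bar s\in(s,1)$ such that the functions $u_t$ lie in a compact subset of $X_{\bar s}$. We fix $\eta>0$ so small that $\Theta(r)=\max\{r,1/r\}^\eta$ satisfies
\begin{equation}\label{theta}
\int|D\phi|^p\,\Theta^{2p'}\,d\fm_s\le C\|\phi\|^p_{W^{\bar s,p}(\R^N)}\qquad\text{for }\phi\in X_{\bar s}.
\end{equation}
We have $\fm_t=\varrho_\tau\fm_s$ with $\varrho_\tau(r)=\frac{1-t}{1-s}r^{-p\tau}$. Let $\dot\varrho=-\frac1{1-s}-p\ln r$. For small $\tau$,
\begin{equation}\label{rho}
|\varrho_\tau-1|\le C|\tau|\,\Theta,\qquad|\varrho_\tau-1-\tau\dot\varrho|\le C\tau^2\,\Theta .
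\end{equation}
Thus $G_\tau=\tau^{-1}(\varrho_\tau-1)A(Du_t)$ is bounded in $L^{p'}(\fm_s)$. Subtracting the equations for $u_t$ and $u_s$, first for test functions in $C_c^\infty(\Omega)$, we obtain \eqref{abs} with
\[
\fm=\fm_s,\qquad V=\{D\phi:\phi\in X_s\},\qquad a=Du_s,\qquad b_\tau=D(u_t-u_s).
\]
By Lemma \ref{lem:pert}, $u_t\to u_s$ in $X_s$, and hence in $X_{\bar s}$. Then \eqref{el2}, \eqref{theta} and \eqref{rho} give $G_\tau\to G=\dot\varrho\,A(a)$ in $L^{p'}(\fm_s)$. For $p\le2$, the claim follows from Lemma \ref{lem:pert}(a).

Let $p>2$. We verify the assumptions of Lemma \ref{lem:pert}(c). First,
\[
\ell(D\phi)^2\le\int\dot\varrho^{\,2}|a|^p\,d\fm_s\int|a|^{p-2}|D\phi|^2\,d\fm_s\le C\,Q(D\phi).
\]
This is the step which has no analogue at $s=1$. Next, choose $c>0$ such that $S=\{|u_s|>2c\}$ has positive measure. We have $|u_s(x)-u_s(y)|\ge c$ if $|u_s(x)|>c$ and $y\notin\Omega$, and also if $|u_s(x)|\le c$ and $y\in S$. Pairs of the first kind give $\int_{\{|u_s|>c\}}\phi^2\,dx\le CQ(D\phi)$. Pairs of the second kind then give $\|\phi\|_2^2\le CQ(D\phi)$. So $Q$ is positive definite, and the completion embeds into $L^2(\Omega)$.

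Finally, let $T=(A(a+b_\tau)-A(a))\,b_\tau\ge0$. By \eqref{abs} and \eqref{rho},
\[
\int T\,d\fm_s=-\tau\,\ell(b_\tau)+O(\tau^2\|b_\tau\|_p)-\int(\varrho_\tau-1)\,T\,d\fm_s .
\]
On $\{\Theta\le|\tau|^{-3}\}$ we have $|\ln r|\le C\big|\ln|\tau|\big|$, so $\varrho_\tau\to1$ uniformly there. By \eqref{theta} and \eqref{rho}, the rest of the last integral is $O(\tau^4)$. This proves \eqref{energy}.
\end{proof}

\section{Bounds in the supremum norm}\label{sec:unif}

Here and in the appendix we use a Whitney covering of $\Omega$ by balls $B_j=B_{\ell_j}(x_j)$ with $\ell_j=\delta(x_j)/100$, such that the balls $10B_j$ have bounded overlap. We fix a partition of unity $0\le\chi_j\in C_c^\infty(2B_j)$ with $|\nabla\chi_j|\le C/\ell_j$. All constants in this construction depend only on $N$.

In this section we assume \eqref{CD} and $f\in L^\infty(\Omega)$, and we write $u=u_1$. Constants may depend on $\Omega$ and $f$, but not on $s$. By the boundary estimate of Gariepy and Ziemer \cite{GZ}, see also \cite[Chapter 4]{MZ}, we have $u\in C^a(\R^N)$ for some $a\in(0,\frac12]$. For $p>N$ this is Morrey's embedding. The interior $C^{1,b}$-estimate for the $p$-Laplacian with bounded right-hand side \cite{DiB,To}, applied to $y\mapsto\delta(x)^{-a}u(x+\delta(x)y)$, then gives $b\in(0,a]$ such that
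\begin{equation}\label{C1b}
\|\nabla u\|_{L^\infty(B_{d/2}(x))}+d^{\,b}\,[\nabla u]_{C^b(B_{d/2}(x))}\le Cd^{\,a-1}\qquad\text{for }x\in\Omega,\ d=\delta(x).
\end{equation}
We define $\omega=\delta^{\frac a2-1}$ in $\Omega$. We let $W(r,x)=\omega(x)$ if $0<r<\delta(x)/2$, and $W(r,x)=0$ otherwise.

\begin{lemma}\label{lem:dual}
For $s$ close to $1$ and $\phi\in X_1$,
\[
\Big|\int_\Omega F_\eps[u]\cdot\nabla\phi\,dx\Big|\le C\int W^{p-1}|D\phi|\,d\fm_s .
\]
\end{lemma}

\begin{proof}
Write $F=F_\eps[u]$, $\Phi_r=\Phi_r[u]$, $a_*=(1-a)(p-1)$ and $b_*=b\vartheta/2$. Let $x\in\Omega$, $d=\delta(x)$ and $|h|\le d/8$. For $r\le d/8$ we use \eqref{C1b}. For $r>d/8$ we use $|D_ru|\le Cr^{a-1}$ and $|D_ru(\cdot+h,\theta)-D_ru(\cdot,\theta)|\le C|h|^a/r$. With \eqref{el2}, this gives
\begin{align*}
|\Phi_r(x)|&\le C\max\{r,d\}^{-a_*}&&\text{for }r\ge0,\\
|\Phi_r(x+h)-\Phi_r(x)|&\le C\max\{r,d\}^{-a_*}(|h|/d)^{2b_*}&&\text{for }r\ge0,\\
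|\Phi_r(x+h)-\Phi_0(x+h)|&\le Cd^{-a_*}(r/d)^{2b_*}&&\text{for }r\le d/8 .
\end{align*}
We integrate in $r$, using the geometric mean of the last two bounds for $r\le d/8$. For small $\eps$ we obtain
\begin{equation}\label{Fholder}
|F(x)|+(d/|h|)^{b_*}|F(x+h)-F(x)|\le Cd^{-a_*}(1+|\ln d|)\le Cd^{\,\eps}\,\omega(x)^{p-1}.
\end{equation}

Next we use a mollifier adapted to the fractional kernel, as in \cite{BdT}. The function
\[
\eta_t=t^{-\eps}\int_0^t|B_r|^{-1}1_{B_r}\,d\mu_s(r)
\]
is an even probability density supported in $\overline{B_t(0)}$. By the divergence theorem,
\begin{equation}\label{moll}
|\nabla\phi*\eta_t|(x)\le Ct^{-\eps}\int_0^t\int_{\Sph}|D_r\phi(x,\theta)|\,d\nu\,d\mu_s(r)\qquad\text{for a.e.\ }x.
\end{equation}
Fix $j$, and let $G=\chi_jF$ and $\eta^i=\eta_{2^{-i}\ell_j}$. Since $G*\eta^i*\eta^i\to G$ uniformly,
\[
\int G\cdot\nabla\phi=\int(G*\eta^0)\cdot(\nabla\phi*\eta^0)+\sum_{i\ge1}\int\big(G*(\eta^i-\eta^{i-1})\big)\cdot\big(\nabla\phi*(\eta^i+\eta^{i-1})\big).
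\]
In the term with index $i\ge0$, the first factor is supported in $3B_j$. By \eqref{Fholder}, it is bounded by $C2^{-ib_*}\ell_j^\eps\,\omega(x_j)^{p-1}$. For $\eps\le b_*/2$, estimate \eqref{moll} therefore yields
\[
\Big|\int\chi_jF\cdot\nabla\phi\,dx\Big|\le C\omega(x_j)^{p-1}\int_{3B_j}\int_0^{\ell_j}\int_{\Sph}|D_r\phi|\,d\nu\,d\mu_s\,dx .
\]
Since $F\cdot\nabla\phi\in L^1(\Omega)$, the claim follows by summing over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
We first note that there is $p_1>p$ such that, for $s$ close to $1$,
\begin{equation}\label{HS}
\int_\Omega|\phi|^{p_1}\omega^p\,dx\le C[\phi]_s^{p_1}\qquad\text{for }\phi\in X_s .
\end{equation}
Indeed, by Lemma \ref{lem:hardy} and \eqref{transl}, $[\phi]_s$ controls both $\|\delta^{\frac a4-1}\phi\|_p$ and the norm of $\phi$ in $W^{1/2,p}(\R^N)$. The latter controls $\|\phi\|_{p_0}$ for some $p_0>p$. H\"older's inequality gives \eqref{HS} with $p_1=\lambda p+(1-\lambda)p_0$, where $\lambda=(1-\frac a2)/(1-\frac a4)$.

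Let $e=u_s-u$. For $k>0$, put
\[
\Omega_k=\{e>k\},\qquad\phi=(e-k)_+,\qquad Y(k)=\Big(\int_{\Omega_k}\omega^p\,dx\Big)^{1/p}.
\]
By \eqref{HS}, \eqref{upper} and \eqref{rate}, $Y(k)$ is finite and $Y(\eps^\gamma)\le C$.

Let $\Gamma$ be the set of all $(r,x,\theta)$ such that $x\in\Omega_k$ or $x+r\theta\in\Omega_k$. Then $D\phi=0$ outside $\Gamma$, and
\begin{equation}\label{Gamma}
\int_\Gamma\big(|Du|^p+W^p\big)\,d\fm_s\le CY(k)^p .
\end{equation}
For the part where $x\in\Omega_k$, this follows from $|D_ru(x,\theta)|\le C\max\{r,\delta(x)\}^{a-1}$. For the other part we substitute $(x,\theta)\mapsto(x+r\theta,-\theta)$, and we use that $\delta(x+r\theta)\asymp\delta(x)$ if $r<\delta(x)/2$.

At every point, $D\phi$ lies between $0$ and $De$. Since $A$ is increasing,
\[
\big(A(Du_s)-A(Du)\big)D\phi\ge\big(A(Du+D\phi)-A(Du)\big)D\phi .
\]
We insert $\phi$ into \eqref{nonlocaleq}. On the left we use \eqref{el1} and \eqref{el3} on $\Gamma$, and on the right we use Lemma \ref{lem:dual}. By \eqref{Gamma},
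\[
\big(Y(k)+[\phi]_s\big)^{p-m}[\phi]_s^m\le C\eps\,Y(k)^{p-1}[\phi]_s .
\]
If $Y(k)>0$, then $\xi=[\phi]_s/Y(k)$ satisfies $(1+\xi)^{p-m}\xi^{m-1}\le C\eps$. Hence $[\phi]_s\le C\eps^\gamma Y(k)$. Now \eqref{HS} gives
\[
(h-k)^{p_1}\,Y(h)^p\le C\eps^{\gamma p_1}\big(Y(k)^p\big)^{p_1/p}\qquad\text{for }h>k\ge\eps^\gamma .
\]
Since $p_1>p$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} shows that $Y(C\eps^\gamma)=0$, that is, $e\le C\eps^\gamma$. Replacing $f$ by $-f$ gives the lower bound.

For $p>2$, optimality follows from the proof of Corollary \ref{cor:iff}. Let $p\le2$, and assume that $0\in\Omega$. Choose a nonzero radial function $\psi$ with compact support such that $A(\psi')\in C_c^\infty(0,1)$. For large $\lambda$, the function $u_1=\psi(\lambda\,\cdot)$ solves $(D_1)$ with a bounded $f$. By scaling,
\[
\langle\bL u_1,u_1\rangle=\lambda^{p-N}\big(\langle\bL\psi,\psi\rangle+p\,\|\nabla\psi\|_p^p\ln\lambda\big)\ne0 .
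\]
As $q(\nabla u_1,\nabla u_1)=(p-1)|\nabla u_1|^p$ is integrable, \eqref{lin} is negative at a multiple of $u_1$. Hence $v_1\not\equiv0$.
\end{proof}

\section{Bounds on the variational eigenvalues}\label{sec:eig}

For $s\in(0,1]$ and $k\ge1$, let
\[
\lambda_k(s)=\inf_{\cK}\,\max_{u\in\cK}\,[u]_s^p ,
\]
where $\cK$ runs over the compact symmetric subsets of $\{u\in X_s:\|u\|_p=1\}$ of Krasnoselskii genus at least $k$. Brasco, Parini and Squassina \cite{BPS} proved that $\lambda_k(s)\to\lambda_k(1)$ on Lipschitz domains. For $p=2$, two-sided comparisons of $\lambda_k(s)$ with $\lambda_k(1)^s$ are due to Chen and Song \cite{CS}. We denote by $\cM$ the set of first Dirichlet eigenfunctions of $-\Delta_p$ with $\|u\|_p=1$.

\begin{thm}\label{thm:eig}
Assume \eqref{H}. There are $s_*<1$ and $C>0$, depending only on $N$, $p$ and $\fh$, such that
\[
\Big|\frac{\lambda_k(s)}{\lambda_k(1)^s}-1\Big|\le C(1-s)\qquad\text{for all }k\ge1,\ s\in[s_*,1).
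\]
Moreover,
\[
\lambda_1(s)=\lambda_1(1)-(1-s)\max_{u\in\cM}\langle\bL u,u\rangle+o(1-s)\qquad\text{as }s\to1^-.
\]
\end{thm}

\begin{proof}
Both $\fh$ and the quotient $\lambda_k(s)/\lambda_k(1)^s$ are invariant under dilations of $\Omega$. For a given $k$, we may therefore assume that $\lambda_k(1)=1$. Then $\lambda_k(s)\le1+C\eps$ by \eqref{upper}.

For the lower bound, let $\cK$ be admissible for $\lambda_k(s)$ with $\max_{\cK}[\,\cdot\,]_s^p\le\lambda_k(s)+\eps$. For $g\in\cK$, let $w\in X_s$ be the weak solution of
\[
(-\Delta_p)^sw+A(w)=A(g)\qquad\text{in }\Omega .
\]
The map $g\mapsto w\in X_s$ is odd, and it is continuous by \eqref{el1}--\eqref{el3}. Put $n(\phi)=([\phi]_s^p+\|\phi\|_p^p)^{1/p}$. Testing with $w$ and with $g$, we get
\[
n(w)^p\le\|w\|_p,\qquad 1\le n(w)^{p-1}n(g).
\]
Hence $n(g)^{-p'}\le\|w\|_p\le1$, and $\tilde g=w/\|w\|_p$ satisfies $n(\tilde g)\le n(w)^{1-p}\le n(g)$. This means that $[\tilde g]_s\le[g]_s$.

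By Proposition \ref{prop:reg} with $f=A(g)-A(w)$, we have $\tilde g\in X_1$ and $\|\tilde g\|_{\cB^\alpha}\le C(N,p,\fh)$. Bounded subsets of $\cB^\alpha\cap X_1$ are relatively compact in $X_1$. So the odd map $g\mapsto\tilde g$ is continuous into $X_1$, and its image is admissible for $\lambda_k(1)$. By Lemma \ref{lem:flux},
\[
\|\nabla\tilde g\|_p^p\le[\tilde g]_s^p+C\eps\le\lambda_k(s)+C\eps .
\]
Thus $1\le\lambda_k(s)+C\eps$, which proves the first claim.

For the second claim we return to the original set $\Omega$. By Lemma \ref{lem:flux},
\begin{equation}\label{enexp}
[u]_s^p=\|\nabla u\|_p^p-(1-s)\langle\bL u,u\rangle+O(\eps^2)
\end{equation}
uniformly on bounded subsets of $\cB^\alpha$. On such sets, $u\mapsto\langle\bL u,u\rangle$ is continuous for the $W^{1,p}$-norm. By Proposition \ref{prop:reg} and its extension to $s=1$, the set $\cM$ and the normalized first eigenfunctions $\phi_s$ of $(-\Delta_p)^s$ are bounded in $\cB^\alpha\cap X_1$. In particular, the maximum over $\cM$ is attained. Inserting a maximizer into \eqref{enexp} gives the upper bound for $\lambda_1(s)$. Inserting $\phi_s$ gives
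\[
\lambda_1(s)\ge\lambda_1(1)-(1-s)\langle\bL\phi_s,\phi_s\rangle+O(\eps^2),
\]
and also $\|\nabla\phi_s\|_p^p\to\lambda_1(1)$. So every limit point of $\phi_s$ in $X_1$ belongs to $\cM$, and the lower bound follows.
\end{proof}

\appendix

\section{A fractional Hardy inequality with a uniform constant}

We use the Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM02}, see also \cite{Po}. If $U$ is a ball of radius $\ell$ and $\phi_U$ is the mean of $\phi$ over $U$, then
\begin{equation}\label{poinc}
\ell^{-sp}\int_U|\phi-\phi_U|^p\,dx\le C(N,p)\,(1-s)\int_U\int_U\frac{|\phi(x)-\phi(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\qquad\text{for }s\in(0,1).
\end{equation}
Write $\Delta_h\phi=\phi(\cdot+h)-\phi$. We cover $\R^N$ with bounded overlap by balls of radius $|h|$, and we apply \eqref{poinc} to the doubled balls. This gives
\begin{equation}\label{transl}
\|\Delta_h\phi\|_p\le C(N,p)\,|h|^s\,[\phi]_s .
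\end{equation}
Fractional Hardy inequalities which are stable as $s\to1$ are known for convex sets \cite{BC} and for $sp>N$ \cite{CP}. We derive one from \eqref{H} alone, using the familiar fact that \eqref{H} survives the insertion of a small power of $\delta$ (compare \cite{KZ}).

\begin{lemma}\label{lem:hardy}
Assume \eqref{H}. There are $s_0<1$ and $C_0>0$, depending only on $N$, $p$ and $\fh$, such that for $s\in[s_0,1)$
\begin{equation}\label{Hs}
\|\delta^{-s}\phi\|_p\le C_0\,[\phi]_s\qquad\text{for all }\phi\in X_s .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $\phi\in C_c^\infty(\Omega)$. With the Whitney covering of Section \ref{sec:unif}, let $\tilde\phi=\sum_j\phi_{B_j}\chi_j\in C_c^\infty(\Omega)$. If $2B_i$ meets $B_j$, then $\ell_i\asymp\ell_j$ and $B_i\subset10B_j$. Hence, on $B_j$,
\[
\ell_j|\nabla\tilde\phi|+|\tilde\phi-\phi_{10B_j}|\le\frac{C}{|B_j|}\int_{10B_j}|\phi-\phi_{10B_j}|\,dx .
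\]
By \eqref{poinc} and the bounded overlap,
\[
\|\delta^{1-s}\nabla\tilde\phi\|_p+\|\delta^{-s}(\phi-\tilde\phi)\|_p\le C[\phi]_s .
\]
Applying \eqref{H} to the Lipschitz function $\delta^{1-s}\tilde\phi$, we get
\[
\|\delta^{-s}\tilde\phi\|_p\le\fh\,\|\delta^{1-s}\nabla\tilde\phi\|_p+\fh\,(1-s)\|\delta^{-s}\tilde\phi\|_p .
\]
The last term can be absorbed if $\fh(1-s)\le\frac12$.
\end{proof}

\section{Higher differentiability up to the boundary}

\begin{prop}\label{prop:besov}
Let $0<s_0\le s<1$, and suppose that \eqref{Hs} holds. There are $\alpha\in(0,\frac14)$ and $C>0$, depending only on $N$, $p$, $s_0$ and $C_0$, such that for every $f\in L^{p'}(\Omega)$
\begin{equation}\label{besov}
\|\Delta_h^2u_s\|_p\le C\Big(\|u_s\|_p+\|f\|_{p'}^{\frac1{p-1}}\Big)|h|^{s+2\alpha}\qquad\text{for all }h\in\R^N .
\end{equation}
Moreover, $u_s\in X_{\bar s}$ whenever $s\le\bar s<s+2\alpha$ and $\bar s\le1$.
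\end{prop}

\begin{proof}
Write $u=u_s$. By homogeneity we may assume that $\|u\|_p+\|f\|_{p'}^{1/(p-1)}=1$. Then $[u]_s^p=\int fu\,dx\le1$.

\emph{Step 1: a weighted estimate.} Let $0<\kappa\le s_0/(2p)$, $0<t\le1$, and
\[
\psi=\big(\min\{1,\max\{\delta,t\}\}\big)^{-\kappa}.
\]
This function is bounded and Lipschitz, so $\psi u$ and $\psi^pu$ belong to $X_s$. We claim that, for a suitable $\kappa$,
\begin{equation}\label{weighted}
[\psi u]_s\le C\qquad\text{uniformly in }t.
\end{equation}
Consider $x,y$ with $\delta(x)\le\delta(y)$, and put $R=(\psi(x)/\psi(y))^p-1\ge0$ and $\xi=u(x)-u(y)$. Then
\begin{align*}
(\psi^pu)(x)-(\psi^pu)(y)&=\psi(y)^p\big(\xi+Ru(x)\big),\\
|(\psi u)(x)-(\psi u)(y)|&\le\psi(y)\big(|\xi|+R|u(x)|\big).
\end{align*}
By Young's inequality, $A(\xi)(\xi+Ru(x))\ge\frac12|\xi|^p-CR^p|u(x)|^p$. Therefore
\begin{equation}\label{ptw}
|(\psi u)(x)-(\psi u)(y)|^p\le2^pA(\xi)\big((\psi^pu)(x)-(\psi^pu)(y)\big)+CR^p|(\psi u)(x)|^p .
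\end{equation}
The last term vanishes for $x\notin\Omega$. For $x\in\Omega$ and $\rho=|x-y|/\delta(x)$, we have
\[
R\le(1+\rho)^{\kappa p}-1\le\frac{2\kappa p}{s_0}\big((1+\rho)^{s_0/2}-1\big)\le C\kappa\min\{\rho,\rho^{s_0/2}\},
\]
by convexity with respect to the exponent. It follows that
\[
\eps\int_{\{\delta(y)\ge\delta(x)\}}\frac{R^p}{|x-y|^{N+sp}}\,dy\le C\kappa^p\delta(x)^{-sp}.
\]
We integrate \eqref{ptw} against the kernel, using the symmetry in $x$ and $y$. The equation and \eqref{Hs} give
\[
[\psi u]_s^p\le2^p\int_\Omega f\psi^pu\,dx+C\kappa^p[\psi u]_s^p .
\]
Since $\psi^p\le1+\delta^{-s}$, the integral is at most $\|f\|_{p'}(\|u\|_p+C_0[u]_s)\le C$. We now fix $\kappa$ so small that the last term can be absorbed. This proves \eqref{weighted}.

\emph{Step 2: the boundary layer.} Let $\zeta_t=\min\{1,(2-2\delta/t)_+\}$. If $\delta(x)\le\delta(y)$, then
\[
|(\zeta_t\phi)(x)-(\zeta_t\phi)(y)|\le1_{\{\delta(y)<t\}}|\phi(x)-\phi(y)|+1_{\{\delta(x)<t\}}|\phi(x)|\min\{1,2|x-y|/t\}.
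\]
For $\phi$ vanishing outside $\Omega$, this implies
\begin{equation}\label{cut}
[\zeta_t\phi]_s^p\le C\eps\iint_{\{\delta<t\}^2}\frac{|\phi(x)-\phi(y)|^p}{|x-y|^{N+sp}}\,dx\,dy+C\int_{\{0<\delta<t\}}\frac{|\phi|^p}{\delta^{sp}}\,dx .
\end{equation}
Since $\psi=t^{-\kappa}$ on the support of $\zeta_t$, we have $\zeta_tu=t^\kappa\zeta_t\psi u$. By \eqref{cut}, \eqref{Hs} and \eqref{weighted},
\begin{equation}\label{layer}
[\zeta_tu]_s+\|\zeta_tu\|_p\le Ct^\kappa .
\end{equation}

\emph{Step 3: translations.} Let $0<|h|\le\frac14$, $t=4|h|$ and $g=(1-\zeta_t)u$. The translate $g_h=g(\cdot+h)$ has compact support in $\Omega$, so $g_h\in X_s$. Let $J(\phi)=\frac1p[\phi]_s^p-\int f\phi\,dx$. Since $[g_h]_s=[g]_s$, estimates \eqref{layer} and \eqref{transl} give
\[
J(g_h)-J(u)\le C[\zeta_tu]_s+\|\zeta_tu\|_p+\|\Delta_hu\|_p\le C|h|^\kappa .
\]
On the other hand, by the equation, \eqref{el1} and \eqref{el3},
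\[
J(g_h)-J(u)=\int B\big(Du,D(g_h-u)\big)\,d\fm_s\ge c\,[g_h-u]_s^m .
\]
Hence $[\Delta_hu]_s\le[g_h-u]_s+[\zeta_tu]_s\le C|h|^{\kappa/m}$. Applying \eqref{transl} to $\Delta_hu$, we obtain \eqref{besov} with $2\alpha=\kappa/m$. For $|h|>\frac14$, the estimate is trivial.

\emph{Step 4: boundary values.} By \eqref{besov}, $u\in B^{s+2\alpha}_{p,\infty}(\R^N)\subset W^{\bar s,p}(\R^N)$, see \cite[Section 2.5.12]{Tr}. Letting $t\to0$ in \eqref{weighted} and using \eqref{Hs}, we get $\delta^{-s-\kappa}u\in L^p(\Omega)$. Hence $\delta^{-\bar s}u\in L^p(\Omega)$. It follows that $\zeta_tu\to0$ in $W^{\bar s,p}(\R^N)$ as $t\to0$. For $\bar s<1$ this is a consequence of \eqref{cut} at order $\bar s$ and dominated convergence, and for $\bar s=1$ it follows from the product rule. Since $(1-\zeta_t)u$ has compact support in $\Omega$, we conclude that $u\in X_{\bar s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
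Take $s_0$ and $C_0$ from Lemma \ref{lem:hardy}, take $\alpha$ from Proposition \ref{prop:besov}, and let $s\ge s_*=\max\{s_0,1-\alpha\}$. Then $u_s\in X_1$, and \eqref{besov} holds with the exponent $1+\alpha$ in place of $s+2\alpha$. The claim follows because $\|u\|_p+\sup_h|h|^{-1-\alpha}\|\Delta_h^2u\|_p$ is an equivalent norm on $\cB^\alpha$, see \cite[Section 2.5.12]{Tr}.
\end{proof}

\end{document}
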